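\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem*{THMmain}{Theorem \ref{main}}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{CLAu}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of claim.} }%
 {\hfill$\blacksquare$\smallbreak}
\theoremstyle{definition}
\newtheorem{QUES}[THM]{Question}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case #1:}}
\numberwithin{equation}{section}

\begin{document}

\title{Toughness and its recognition in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is \emph{$t$-tough} if deleting a set $S$ of vertices leaves
either at most one component or at most $|S|/t$ components. A noncomplete
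$r$-regular graph can be $t$-tough only if $t\le r/2$. We show that for every
integer $r\ge3$ and every rational $t$ with
$$1\;\le\;t\;<\;r/2$$
it is coNP-complete to decide whether an $r$-regular graph is $t$-tough, and
that the same holds for $t=r/2$ when $r\ge5$. Bauer, van den Heuvel, Morgana
and Schmeichel proved hardness for integers $t$ with $r\ge3t$, and the range
$2t<r<3t$ was left open. The complexity is now determined for every pair
$(r,t)$ with $t\ge1$, except $(4,2)$. The proof certifies toughness by weights
that pass from the elements of a cutset to the components it creates.
\end{abstract}

\section{Introduction}

Graphs are finite, and simple unless we call them multigraphs. We write $c(G)$
for the number of components of $G$. Following Chv\'atal \cite{Ch}, $G$ is
\emph{$t$-tough} if $|S|\ge t\cdot c(G-S)$ whenever $S\subseteq V(G)$ and
$c(G-S)\ge2$. For a fixed rational $t>0$, let \textsc{$t$-Tough} be the problem
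of deciding whether a given graph is $t$-tough. It belongs to coNP, since a set
$S$ violating the inequality is a certificate.

The complexity of the unrestricted problem was settled in 1990.

\begin{THM}[Bauer, Hakimi and Schmeichel \cite{BHS}]
For every rational $t>0$, \textsc{$t$-Tough} is coNP-complete.
\end{THM}

It is natural to ask how sparse the hard instances can be. Deleting the
neighbors of a vertex gives the following limit.

\begin{OBS}\label{limit}
If a noncomplete $r$-regular graph is $t$-tough, then $r\ge2t$.
\end{OBS}

Bauer, van den Heuvel, Morgana and Schmeichel proved hardness for $1$-tough
cubic graphs \cite{BHMS1}, and then extended it as follows.

\begin{THM}[Bauer, van den Heuvel, Morgana and Schmeichel \cite{BHMS2}]
\label{old}
For all integers $t\ge1$ and $r\ge3t$, \textsc{$t$-Tough} is coNP-complete for
$r$-regular graphs.
\end{THM}

\noindent
The survey of Bauer, Broersma and Schmeichel \cite{BBS} records the range
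$2t<r<3t$ as open, and singles out the case $r=2t+1$. As far as we know it has
remained open. Katona and Varga \cite{KV} obtained further complexity results
for regular graphs, for $t\le1$. Eigenvalues give useful lower bounds on
toughness, and exact values are known for some families of regular graphs; see
\cite{GZ,LZ} for recent progress.

At the boundary $r=2t$ the evidence pointed towards an easy problem. Matthews
and Sumner \cite{MS} showed that every $r$-connected claw-free graph is
$r/2$-tough. For cubic graphs there is a complete description. The
\emph{inflation} of a cubic graph is obtained by replacing each vertex by a
triangle.

\begin{THM}[Jackson and Katerinis \cite{JK}]\label{jk}
A cubic graph is $\frac32$-tough if and only if it is $K_4$, the triangular
prism, or the inflation of a $3$-connected cubic graph.
\end{THM}

\noindent
Goddard and Swart \cite{GS} proposed a similar description for all $r$, which
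would have given a polynomial-time algorithm; see \cite{BBS}. Doty and Ferland
\cite{DF} later found $r/2$-tough $r$-regular graphs that contain claws.

Our main result covers the whole open range, allows $t$ to be rational, and
includes the boundary when $r\ge5$.

\newcommand{\mainstatement}{Let $r\ge3$ be an integer and let $t$ be a rational
number with $1\le t\le r/2$. If $r\le4$, assume that $t<r/2$. Then
\textsc{$t$-Tough} is coNP-complete for $r$-regular graphs.}

\begin{THM}\label{main}
\mainstatement
\end{THM}

A $2$-regular graph is $1$-tough exactly when it is connected. With Observation
\ref{limit} and Theorem \ref{jk} this gives the following classification.

\begin{COR}
Let $t\ge1$ be rational and let $r\ge1$ be an integer, with $(r,t)\ne(4,2)$.
For $r$-regular graphs, \textsc{$t$-Tough} is solvable in polynomial time if
$r<2t$ or $(r,t)\in\{(2,1),(3,\frac32)\}$, and is coNP-complete otherwise.
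\end{COR}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, for $r\ge5$ there is no
description of the $r/2$-tough $r$-regular graphs that can be verified in
polynomial time.

The difficulty is to show that the graphs built from unsatisfiable formulas
really are $t$-tough, since near $t=r/2$ there is almost no room to spare. We
use weights, as do Ellingham, Shan, Ye and Zha \cite{ESYZ}. To find
spanning trees in $K_4$-minor-free graphs, they replace a toughness condition
by weights on pairs consisting of a cutset and one of its vertices, and then
work with the weights alone. Our argument runs in the opposite direction: we
prescribe how each element of a cutset shares out one unit of weight, and
deduce toughness by checking that each component receives at least $t$. Their
weights come from a maximum flow, whereas ours are explicit. The simplest rule
of this kind, in which each deleted vertex gives $\frac12$ to each neighboring
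component, underlies the theorem of Matthews and Sumner.

The paper \cite{ESYZ} also treats independent sets of deleted vertices
separately from sets with adjacencies. Our construction is divided in the same
way. An independent set of `connectors' fixes the ratio $t$, and the
satisfiability problem is encoded in cycles of adjacent vertices.

In Section \ref{sec-cores} we reduce the problem to one about multigraphs with
undeletable vertices, and in Section \ref{sec-proof} we prove Theorem
\ref{main}. The case $t=1$ is contained in Theorem \ref{old}, so in both
sections $r$ and $t$ are fixed as in Theorem \ref{main}, with $t>1$. We write
$t=p/q$ in lowest terms.

\section{Structure of cuts in cores}\label{sec-cores}

In this section we construct graphs of bounded size, called cores, that behave
like single vertices which cannot be deleted. They are modified line graphs.

A bipartite graph with classes $A$ and $B$ is \emph{$(a,b)$-biregular} if the
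vertices of $A$ have degree $a$ and those of $B$ have degree $b$. An edge
\emph{leaves} a set of vertices if exactly one of its ends is in the set. We
begin with a standard consequence of the existence of expanders.

\begin{LEM}\label{expander}
Let $a\ge3$ and $b\ge2$. For every $D$ there is an $L$ such that there are
connected $(a,b)$-biregular graphs $\Gamma_0$ of arbitrarily large girth with
the following property. If at most $D$ edges leave $X\subseteq V(\Gamma_0)$,
then $|X|\le L$ or $|V(\Gamma_0)-X|\le L$.
\end{LEM}

\begin{proof}
Let $\nu=(a-1)(b-1)\ge2$, and let $g_1,\dots,g_\nu$ freely generate a free
subgroup of $SL_2(\mathbb Z)$. Bourgain and Gamburd \cite[Theorem 1]{BG} showed
that there is an $\eta>0$ such that, for all large primes $P$, the Cayley graph
of $SL_2(\mathbb F_P)$ with respect to $g_1,\dots,g_\nu$ has edge expansion at
least $\eta$.

Let $R$ be a spanning tree of $K_{a,b}$, and let $x_iy_i$, $1\le i\le\nu$, be
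the other edges. Take a copy $R_g$ of $R$ for each $g\in SL_2(\mathbb F_P)$,
and join $x_i$ in $R_g$ to $y_i$ in $R_{gg_i}$. The resulting graph $\Gamma_0$
is $(a,b)$-biregular, and contracting the copies of $R$ gives the Cayley graph.
A cycle of $\Gamma_0$ gives a nonempty reduced word in the $g_i$, no longer
than the cycle, that equals the identity modulo $P$. Hence the girth tends to
infinity with $P$.

If at most $D$ edges leave $X$, then $X$ splits at most $D$ copies of $R$.
Adding these copies to $X$ gives a union of copies with at most $(2\nu+1)D$
leaving edges. This union or its complement has at most $(2\nu+1)D/\eta$
copies, and the lemma follows.
\end{proof}

Call an integer $\ell\ge0$ \emph{admissible} if $\ell$ is even, or if $r$ is
odd and $t<r/2$. The next result says that breaking a piece off a core costs at
least as much as the piece can be worth.

\begin{PROP}\label{core}
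For each admissible $\ell$ there is a graph $K$ on at least two vertices,
called a \emph{core}, with a set $T$ of $\ell$ \emph{terminals} of degree $r-1$
and all other vertices of degree $r$, that has the following property. For
every $S\subseteq V(K)$ there is an $M$, which is a component of $K-S$ or is
empty, such that

\smallskip\noindent
\textnormal{(a)} $|S|\ge|S\cap T|+\sum_{C\ne M}\max\{t,|V(C)\cap T|\}$, the sum
being over components $C$ of $K-S$;

\smallskip\noindent
\textnormal{(b)} if $\CC$ is a nonempty set of components of $K-S$ other than
$M$, then $|S|\ge t(|\CC|+1)-1$, and $|S|\ge t(|\CC|+1)$ if no member of $\CC$
contains a terminal.
\end{PROP}

\begin{proof}
Let $(a,b)=(r,2)$ if $t<r/2$, and $(a,b)=(r-1,3)$ if $t=r/2$. In the second
case $r\ge5$. In both cases
$$a+b-2=r,\qquad b-1\le t,\qquad \rho:=a(1-1/b)>t .$$
Choose $j$ so that $m=(b-1)aj$ is at least $\ell+4$ and has the parity of
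$\ell$. Choose $D_0$ with $(1-t/\rho)D_0\ge m+2t+aj$, let
$D\ge\max\{D_0+aj,b\rho\}$, and take $L$ from Lemma \ref{expander}. Take
$\Gamma_0$ of girth greater than $L+4$ and with more than $(D+2)L$ vertices,
large enough that $A$ contains $j$ vertices at pairwise distance greater than
$L+4$.

Delete these $j$ vertices to obtain $\Gamma$, and call their $aj$ neighbors
\emph{special}. Special vertices have degree $b-1$, and any two of them are at
distance greater than $L+2$ in $\Gamma$. Let $K_0$ be the line graph of
$\Gamma$. The $m$ edges at special vertices are called \emph{ports}. They have
degree $r-1$ in $K_0$, and all other vertices of $K_0$ have degree $r$. Let $T$
consist of any $\ell$ ports. The number of other ports is even and at least
$4$, so we can pair them off so that paired ports belong to different special
vertices. Adding an edge between each pair gives $K$.

Now let $S\subseteq V(K)=E(\Gamma)$, and let $S_0$ consist of $S$ and the $aj$
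edges of $\Gamma_0$ at the deleted vertices. We identify the components of
$K_0-S$ with those components of $\Gamma_0-S_0$ that contain an edge. There are
two cases.

\case{1} $|S|\ge D_0$.

Let each edge of $S_0$ give weight $1-1/b$ to its end in $A$ and $1/b$ to its
end in $B$. A component with more than $D$ leaving edges receives at least
$D/b\ge\rho$. Of the other components, all but at most one have at most $L$
vertices and so are induced trees. Such a tree, with $x\ge1$ vertices in $A$,
$y$ vertices in $B$ and $e=x+y-1$ edges, receives
$$(1-1/b)(ax-e)+(by-e)/b\;=\;(\rho-1)x+1\;\ge\;\rho .$$
Thus $|S|+aj\ge\rho\,(c(K_0-S)-1)$. By the choice of $D_0$,
$$|S|-t\cdot c(K-S)\;\ge\;(1-t/\rho)|S|-t-aj\;\ge\;m+t .$$
This gives (a) and (b) with $M$ empty.

\case{2} $|S|<D_0$.

Now $\Gamma_0-S_0$ has at most $D+1$ components, each with at most $D$ leaving
edges. So one component $M_0$ contains all but at most $L$ vertices. Let $M$ be
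the component of $K-S$ containing $M_0$. Call the components of
$\Gamma-V(M_0)$ \emph{clusters}. Each cluster is a tree on at most $L$
vertices, and at most one special vertex lies in it or is adjacent to it. For a
cluster $Y$, let $S_Y$ be the set of edges of $S$ with an end in $Y$. These
sets are pairwise disjoint, and $S_Y$ contains every edge of $\Gamma$ that
leaves $Y$.

\begin{CLAu}
Let $C_1,\dots,C_i$, $i\ge1$, be components of $K_0-S$ lying in a cluster $Y$.
Then $|S_Y|\ge\frac r2(i+1)-1$, and $|S_Y|\ge\frac r2(i+1)$ if none of them
contains a port.
\end{CLAu}

\begin{claimproof}
A subtree of $Y$ with at least one edge has at least $r$ leaving edges in
$\Gamma$ if it contains no special vertex, and at least $r-1$ otherwise. To see
this, start with one edge, at the special vertex if there is one, and add the
other vertices one at a time. Each added vertex has degree at least $2$, so the
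count does not decrease.

We count the ends of edges of $S_Y$ that lie in $C_1,\dots,C_i$ or outside $Y$.
If $Y$ has no special vertex there are at least $r(i+1)$. If some $C_h$
contains the special vertex, or equivalently contains a port, there are at
least $r(i+1)-2$. Otherwise there are at least $r(i+1)-1$, and one further end
lies in the component of $Y-S$ containing the special vertex.
\end{claimproof}

To prove (a), let $Y$ be a cluster containing exactly $i$ components of
$K_0-S$. We show that $|S_Y|$ is at least $ti$ plus the number of ports in
$S_Y$. This is trivial if $i=0$. If one of the components contains a port, then
$S_Y$ contains at most $b-2\le\frac r2-1$ ports. Otherwise $S_Y$ contains at
most $b-1\le\frac r2$ ports. In both situations the claim applies. Adding over
the clusters, and including the edges of $S$ that meet no cluster, gives
$$|S|\;\ge\;|S\cap T|+t\,(c(K_0-S)-1).$$
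Each component of $K_0-S$ other than $M_0$ contains at most $b-1\le t$ ports,
and each component of $K-S$ other than $M$ is a union of such components. This
proves (a).

To prove (b), choose one component of $K_0-S$ inside each member of $\CC$. Call
a cluster \emph{used} if it contains a chosen component. By the claim, a used
cluster $Y$ with $i$ chosen components has $|S_Y|\ge ti+\frac r2-1$. Since
$\frac r2-1>0$, we get $|S|\ge t(|\CC|+1)-1$. We gain the missing unit if, in
some used cluster, no chosen component contains a port. So assume that every
used cluster has a chosen component containing a port, and that no member of
$\CC$ contains a terminal.

Take a chosen component $C'\subseteq C\in\CC$ containing a port $z$. Then $z$
is paired with a port $z'$, and $z'$ lies in $S$ or in $C$. If $z'$ meets no
used cluster, then $z'$ itself, or an edge leaving the cluster containing it,
is an element of $S$ that we have not yet counted. Otherwise $z'$ meets a used
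cluster $Y'$, which is not the cluster of $C'$. A chosen component in $Y'$
contains a port, and this port has the same special vertex as $z'$. It is not
$z'$, because the only component chosen in $C$ is $C'$. Hence $b=3$ and
$r\ge5$, and $Y'$ supplies a further $\frac r2-1\ge1$. In both situations
$|S|\ge t(|\CC|+1)$.
\end{proof}

We fix one core for each admissible $\ell$.

A \emph{frame} is a loopless multigraph $H$ whose vertices are divided into
\emph{nodes} and \emph{ordinary} vertices, as follows. The nodes are pairwise
nonadjacent and have admissible degrees. The ordinary vertices have degree $r$
and induce a simple graph. Edges at nodes are called \emph{links}. A \emph{cut}
of $H$ is a set $Z$ of ordinary vertices and links. We call the frame
\emph{$t$-tough} if $|Z|\ge t\cdot c(H-Z)$ for every cut $Z$ with $c(H-Z)\ge2$.

Let $G(H)$ be obtained by replacing each node of degree $\ell$ by a copy of the
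core with $\ell$ terminals, each link being attached to its own terminal. Then
$G(H)$ is a simple $r$-regular graph.

\begin{THM}\label{transfer}
Let $H$ be a frame and $G=G(H)$.

\smallskip\noindent
\textnormal{(a)} If $H$ is $t$-tough, then $G$ is $t$-tough.

\smallskip\noindent
\textnormal{(b)} If $Z$ is a cut of $H$ with at most one link at each node,
then there is $S\subseteq V(G)$ with $|S|=|Z|$ and $c(G-S)\ge c(H-Z)$.
\end{THM}

\begin{proof}
For (b), replace each link in $Z$ by its terminal. No core is deleted
completely, and different components of $H-Z$ remain separated.

For (a), suppose that $c(G-S)\ge2$. For each core $K$ of $G$ let
$S_K=S\cap V(K)$, and let $M_K$ be given by Proposition \ref{core}. Let $\CC_K$
be the set of components of $K-S_K$, other than $M_K$, that are also components
of $G-S$. Let $X$ be the set of ordinary vertices in $S$. Let $F_K$ be the set
of links at $K$ whose ordinary end is not in $X$ and whose terminal is not in
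$M_K$. Put $Z=X\cup\bigcup_KF_K$.

If a terminal lies in a member of $\CC_K$, then its ordinary neighbor is in
$X$. So Proposition \ref{core}(a) gives
\begin{equation}\label{percore}
|S_K|\;\ge\;|F_K|+t\,|\CC_K| .
\end{equation}
A component of $G-S$ that belongs to no $\CC_K$ contains an ordinary vertex or
a nonempty $M_K$. Every path of $H-Z$ gives a path of $G-S$, by passing through
$M_K$ in place of the corresponding node. Therefore
$$c(G-S)\;\le\;c(H-Z)+\sum_K|\CC_K| .$$
If $c(H-Z)\ge2$, then $|Z|\ge t\cdot c(H-Z)$, and (\ref{percore}) gives
$|S|\ge t\cdot c(G-S)$. If $c(H-Z)=1$, then $\CC_K\ne\emptyset$ for some $K$.
For this $K$, Proposition \ref{core}(b) gives $|S_K|+|X|\ge t(|\CC_K|+1)$,
since $X\ne\emptyset$ if a member of $\CC_K$ contains a terminal. Using
(\ref{percore}) for the other cores, we again get $|S|\ge t\cdot c(G-S)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

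We now turn a Boolean formula into a frame which is $t$-tough exactly when the
formula is unsatisfiable. We first need an arithmetic lemma. It will place
connectors around a ring so that every proper part of the ring carries enough
weight, while the whole ring is short by $1/q$. Let
$$s^*=\min\{1,\lfloor t\rfloor-1/q\}.$$

\begin{LEM}\label{ring}
Given a list of multiples of $1/q$ in $[0,s^*]$, we can find in polynomial time
integers $d_1,\dots,d_n$ in $[1,\lceil t\rceil]$, and a sequence
$s_1,\dots,s_n$ obtained by inserting zeros into the list, such that
\begin{equation}\label{whole}
\sum_{i=1}^n(d_i+s_i)\;=\;tn-1/q ,
\end{equation}
and such that every cyclic interval $i,i+1,\dots,j$ of $\lambda$ indices,
$2\le\lambda<n$, satisfies
\begin{equation}\label{part}
(d_i+\dots+d_j)+(s_{i+1}+\dots+s_{j-1})\;\ge\;t(\lambda-1).
\end{equation}
We may increase $n$ by $q$ as often as we like, and each time $\sum d_i$
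increases by $p$.
\end{LEM}

\begin{proof}
Let $e_0=1/q$ and $e_i=e_{i-1}+d_i+s_i-t$. We choose the terms in order so that
\begin{equation}\label{inv}
s_i\le e_i\le1\qquad\hbox{and}\qquad e_{i-1}+s_i\le t-1/q .
\end{equation}
In an \emph{idle step} we take $s_i=0$ and $d_i=\lceil t-e_{i-1}\rceil$. Then
$0\le e_i<1$, and (\ref{inv}) holds because $1\le t-1/q$. Since $p$ and $q$ are
coprime, any $q$ consecutive idle steps take $e_i$ through all the multiples of
$1/q$ in $[0,1)$.

To place the next number $s$ of the list, make at least one idle step, and
continue until $e_{i-1}=t-\lfloor t\rfloor$. Then take $s_i=s$ and
$d_i=\lfloor t\rfloor$. This gives $e_i=s$, and (\ref{inv}) holds because
$s\le s^*$. After the last number, make idle steps until $e_n=0$. This gives
(\ref{whole}). Another $q$ idle steps return to $0$ and add $p$ to $\sum d_i$.

If the interval does not pass from $n$ to $1$, the left side of (\ref{part})
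equals $t\lambda+(e_j-s_j)-(e_{i-1}+s_i)$. Otherwise it is smaller than this by
$1/q$. In both cases (\ref{part}) follows from (\ref{inv}).
\end{proof}

\subsection{The frame of a formula}

Let $\Phi$ be an instance of \textsc{3-Sat} with $h$ clauses, in which every
variable occurs. Put
$$k=\begin{cases}3&\hbox{if $t<2$,}\\ r-1&\hbox{if $t\ge2$,}\end{cases}
\qquad\qquad
\mu=\begin{cases}2-t&\hbox{if $r=3$,}\\ 1&\hbox{if $r\ge4$.}\end{cases}$$
Then $k\ge3$, $k+1\ge2t$ and $\mu\le1<t$. By repeating literals we may assume
that each clause has exactly $k$ occurrences of literals. We build a frame
$H(\Phi)$ in five steps.

\smallskip\noindent
\textbf{Variables.} For each variable $x$ take an even cycle. It has one
\emph{occurrence vertex} for each occurrence of $x$ or $\bar x$, and its other
vertices are \emph{dummies}. One color class of the cycle, called the class of
$x$, contains the occurrences of $x$. The other, the class of $\bar x$,
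contains the occurrences of $\bar x$. Going around the cycle, each occurrence
vertex is followed by eight or nine dummies.

Fix a perfect matching of each cycle, and call its edges \emph{cells}. An
\emph{occurrence cell} consists of an occurrence vertex and a dummy, and a
\emph{dummy cell} consists of two dummies. Each occurrence cell is followed by
at least three dummy cells.

\smallskip\noindent
\textbf{Clauses.} If $r\ge4$, make the $k$ occurrence vertices of each clause
into a clique, and call them its \emph{clause vertices}. If $r=3$, give each
occurrence vertex $w$ a new neighbor $w'$. The three vertices $w'$ belonging to
a clause form a triangle, and they are its \emph{clause vertices}.

\smallskip\noindent
\textbf{Shares.} Give each vertex $v$ of the cycles a \emph{share} $s(v)\ge0$,
which is a multiple of $1/q$, so that
\begin{itemize}
\item the two shares in each cell add to $\mu$;
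\item the shares of the $k$ occurrence vertices of each clause add to $t$;
\item each dummy has share at most $s^*$.
\end{itemize}
This is possible. If $t\ge2$, then $s^*=\mu=1$ and $t\le k$. If $r=3$, then
$\mu\le1-1/q=s^*$ and $t\le3\mu$. If $r\ge4$ and $t<2$, then $q\ge2$ and
$p\ge3$. So $t$ is a sum of three multiples of $1/q$ in $[1/q,1]$, and a dummy
cell can have shares $1/q$ and $1-1/q$.

\smallskip\noindent
\textbf{The ring.} Apply Lemma \ref{ring} to the list of shares of the dummies.
Take nodes $N_1,\dots,N_n$, with indices modulo $n$. If the share of a dummy
$u$ is placed at index $i$, join $u$ to $N_i$ by $r-2$ links, and call $N_i$
the \emph{node of $u$}. Different dummies have different nodes. At each
position $i$ take $d_i$ new ordinary vertices, called \emph{connectors}, and
link each of them to $N_{i-1}$, $N_i$ and $N_{i+1}$.

\smallskip\noindent
\textbf{Degrees.} If $r\ge5$ and $t<2$, each clause vertex still needs $r-4$
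edges. Join it to $r-4$ connectors by \emph{filler edges}, lengthening the ring
so that no connector is used twice. In all other cases the clause vertices
already have degree $r$. Bring each connector at position $i$ up to degree $r$
with further links to $N_i$. Every connector now has at least $2t$ links, and
at least four if $r\ge4$.

It remains to make the degrees of the nodes admissible. There is nothing to do
if $r$ is odd and $t<r/2$, so assume otherwise; then $r\ge4$. The total number
of links is congruent modulo $2$ to $r$ times the number of ordinary vertices.
If $r$ is odd, then $t=r/2$ and $p=r$, so we can make this total even by
lengthening the ring once more. Now consider $i=1,\dots,n-1$ in turn. If $N_i$
has odd degree, take a connector at position $i$ and move one of its repeated
links from $N_i$ to $N_{i+1}$. At the end every node has even degree.

\smallskip
This completes the frame $H=H(\Phi)$. Counting shares shows that the number
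$\gamma$ of cells satisfies
\begin{equation}\label{cells}
\mu\gamma\;=\;th+\sum_{i=1}^ns_i .
\end{equation}

\begin{PROP}\label{sat}
If $\Phi$ is satisfiable, then $H$ has a cut $Z$, with at most one link at each
node, such that $c(H-Z)\ge2$ and $|Z|<t\cdot c(H-Z)$.
\end{PROP}

\begin{proof}
Fix a satisfying assignment, and put all the connectors into $Z$.

If $r\ge4$, add the class of the false literal on each cycle. Every clause
keeps a clause vertex, and no edge of the cycles remains. So $c(H-Z)=n+h$. By
(\ref{whole}) and (\ref{cells}),
$|Z|=\sum d_i+\gamma=t(n+h)-1/q$.

If $r=3$, add the class of the true literal on each cycle. For each remaining
vertex of the cycles, add its link if it is a dummy, and add the adjacent
clause vertex otherwise. This isolates $\gamma$ vertices, and every clause
keeps the clause vertex of a true literal. So $c(H-Z)=n+h+\gamma$, and
$|Z|=\sum d_i+(\mu+t)\gamma=t(n+h+\gamma)-1/q$.
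\end{proof}

\subsection{Weights in the frame}

We now prove the converse. Throughout this subsection $Z$ is a cut of $H$, and
we ignore the filler edges. Ignoring them can only increase the number of
components, so it is enough to bound that number. Let $c$ be the number of
components of $H-Z$ without its filler edges.

A connector is \emph{hit} if it or one of its links is in $Z$. A position is
\emph{full} if all its connectors are hit. We say that the ring is
\emph{severed} between $N_i$ and $N_{i+1}$ if positions $i$ and $i+1$ are both
full. If it is not severed there, then $N_i$ and $N_{i+1}$ lie in the same
component. When the ring is severed in $g\ge1$ places, these places divide the
nodes into $g$ \emph{arcs}, and each arc lies in one component. A node is
\emph{lone} if it forms an arc by itself.

The \emph{items} of a cell are its two vertices, the links at these vertices
and, when $r=3$, the clause vertex $w'$ if the cell contains an occurrence
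vertex $w$. Different cells have no item in common. Let $\kappa(e)$ be the
number of items of the cell $e$ that lie in $Z$, and call $e$ \emph{damaged} if
$\kappa(e)\ge1$. An undamaged dummy cell connects the nodes of its two dummies.
An undamaged occurrence cell connects the node of its dummy to a clause vertex.

A component is \emph{stray} if it contains no node, connector or clause vertex.
A cell meets at most one stray component.

\begin{LEM}\label{stray}
If a cell $e$ meets a stray component, then $\kappa(e)\ge\mu+t$. If also
$r\ge4$, then $\kappa(e)\ge r-1>\mu+t$.
\end{LEM}

\begin{proof}
Each vertex of $e$ lies in $Z$ or in the stray component. A dummy in a stray
component has all its $r-2$ links in $Z$. An occurrence vertex $w$ can lie in a
stray component only if $r=3$ and $w'\in Z$. So $\kappa(e)\ge r-1$. If $r=3$,
this is $\mu+t$. If $r\ge4$, our assumptions give $r-2>t$.
\end{proof}

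Give each element of $Z$ weight $1$, and move weight by the following rules.

\smallskip\noindent
(W1) Each hit connector puts $1$ into a \emph{pool}. A connector that forms a
component by itself also gives $t$ to that component. It can afford this,
because at least $2t\ge t+1$ of its links are in $Z$.

\smallskip\noindent
(W2) Each damaged cell pays the shares of its two vertices. The share of a
dummy goes to the component containing its node. The share of an occurrence
vertex goes to the component containing the remaining clause vertices of its
clause, if there are any. If the cell meets a stray component, it also gives
$t$ to that component. It can afford this by Lemma \ref{stray}.

\smallskip\noindent
(W3) If the ring is severed somewhere, the pool gives $t$ to the component of
each arc, except that a lone node $N_i$ gets only $t-s_i$.

\begin{LEM}\label{paid}
Suppose the ring is severed somewhere and the payments in \textnormal{(W3)} are
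made. Then every component receives at least $t$. If every node is lone, then a
component containing an undamaged cell receives more than $t$.
\end{LEM}

\begin{proof}
Let $C$ be a component. If $C$ is stray, or is a single connector, or contains
an arc other than a lone node, then $C$ receives at least $t$. So assume that
$C$ contains a node or a clause vertex, and that all its nodes are lone.

Suppose that $C$ contains a clause vertex. Consider the $k$ cells $\{w,u\}$ in
which $w$ is an occurrence vertex of that clause. A damaged one gives $s(w)$ to
$C$. For an undamaged one, the node of $u$ lies in $C$ and brings
$t-s(u)=s(w)+(t-\mu)>s(w)$. These nodes are distinct, and the shares $s(w)$ add
to $t$. So $C$ receives at least $t$, and more than $t$ if one of the $k$ cells
is undamaged.

If $C$ contains an undamaged dummy cell, then its two nodes bring $2t-\mu>t$.

In the remaining case $C$ contains a lone node $N_i$, and either $N_i$ has no
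dummy or the cell of its dummy is damaged. Then $C$ receives at least
$(t-s_i)+s_i=t$.
\end{proof}

When the ring is not severed the pool is of no use, and the nodes must be paid
for differently.

\begin{LEM}\label{unsevered}
If the ring is not severed anywhere and $c\ge2$, then $|Z|\ge tc$.
\end{LEM}

\begin{proof}
All the nodes lie in one component $C_0$. Call a clause \emph{free} if it has a
clause vertex in some other component. The $k$ cells of a free clause are all
damaged. Every component other than $C_0$ is a single connector, or is stray,
or contains a vertex of a free clause, so it receives at least $t$ by (W1) or
(W2). We must find $t$ more. A connector that forms a component has at least
$2t$ links in $Z$, so we may assume that there is no such connector.

\case{1} $r\ge4$.

Suppose there is a free clause. Its $k$ cells give $k-t$ to $C_0$ as shares of
dummies. Let $w$ be one of its clause vertices that is not in $Z$. One of the
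two neighbors of $w$ on its cycle lies in a dummy cell. This cell is damaged,
since $w$ is not in $C_0$, and it gives $1$ to $C_0$. The total is
$k+1-t\ge t$.

Suppose there is no free clause. Then there is a stray component, and no shares
need to be paid. Let $v$ be a vertex of a stray component. After paying $t$,
the cell of $v$ has at least $r-1-t$ left. The neighbor of $v$ outside this
cell lies in another damaged cell, which has at least $1$ left by Lemma
\ref{stray}. The total is $r-t\ge t$.

\case{2} $r=3$.

Here $t<\frac32$, and we use simpler weights in place of (W2). Assign each
stray component to one cell that it meets, and let that cell pay it $\frac32$.
Let each of the three cells of a free clause pay $\frac12$ to the component of
that clause. By Lemma \ref{stray} no cell pays more than $\kappa(e)$. Moreover,
a damaged cell has at least $\frac12$ left if it is a dummy cell or if no stray
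component is assigned to it. It is enough to show that at least $\frac32$ is
left in total.

A \emph{string} is a maximal sequence of consecutive damaged cells on a cycle.
We are done if a string contains three dummy cells. So no string is a whole
cycle, and no string contains two occurrence cells. A string with $j$ cells is
then a path on $2j$ vertices. Its two ends are adjacent to vertices of $C_0$,
so they are not in stray components. Hence it meets at most $j-1$ stray
components, and it has a cell to which none is assigned.

If there is a free clause, its three cells lie in different strings, and each
of these strings has at least $\frac12$ left. Otherwise there is a stray
component, and no cell pays for a clause. The string containing this component
has at least two cells. One of them has at least $1$ left, and another has at
least $\frac12$ left.
\end{proof}

\begin{PROP}\label{unsat}
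If $\Phi$ is unsatisfiable, then $H$ is a $t$-tough frame.
\end{PROP}

\begin{proof}
Suppose that a cut $Z$ has $c\ge2$ and $|Z|<tc$. We show that $\Phi$ is
satisfiable. By Lemma \ref{unsevered} the ring is severed somewhere.

\case{1} Some position is not full.

A maximal cyclic interval $i,\dots,j$ of $\lambda\ge2$ full positions severs
the ring in $\lambda-1$ places. The lone nodes are exactly the nodes
$N_{i+1},\dots,N_{j-1}$ in the interiors of these intervals. Adding
(\ref{part}) over the intervals shows that the pool can afford the payments in
(W3). So Lemma \ref{paid} gives $|Z|\ge tc$, a contradiction.

\case{2} Every position is full.

Every node is lone. By (\ref{whole}), the pool can afford (W3) once we add
$1/q$ to it. Lemma \ref{paid} gives $|Z|+1/q\ge tc$. Since $|Z|<tc$ and both
are multiples of $1/q$, equality holds. Therefore every component receives
exactly $t$, and every cell $e$ gives away exactly $\kappa(e)$.

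By Lemma \ref{paid}, every cell is damaged. All shares are paid, so every
clause has a clause vertex outside $Z$. Each node and each clause now brings
$t$ to its component. Hence
\begin{equation}\label{apart}
\hbox{no component contains two nodes, or a node and a clause vertex.}
\end{equation}
We will use the fact that an independent set of a cycle that meets all its
cells is a color class.

Suppose that $r\ge4$. By Lemma \ref{stray}, a cell meeting a stray component
would have weight left over. So there is no stray component, and $\kappa(e)=1$
for every cell $e$. Each dummy has $r-2\ge2$ links, so a dummy outside $Z$ is
still joined to its node. By (\ref{apart}), no two vertices outside $Z$ are
consecutive on a cycle. Each cell has a vertex outside $Z$, so on each cycle
these vertices form a color class. Make the literal of that class true. Every
clause has an occurrence vertex outside $Z$, so $\Phi$ is satisfied.

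Suppose that $r=3$. Since $\kappa(e)\ge1>\mu$, every cell meets a stray
component. Each stray component receives exactly $t$, so it meets only one
cell. From each cell choose a vertex in a stray component. The chosen vertices
lie in different components, so on each cycle they form a color class. Make the
literal of that class false. If an occurrence vertex $w$ is chosen, then
$w'\in Z$. Every clause has a vertex $w'$ outside $Z$, so it has a true
literal, and again $\Phi$ is satisfied.
\end{proof}

We can now complete the proof of the main theorem.

\begin{THMmain}
\mainstatement
\end{THMmain}

\begin{proof}
The problem is in coNP, and for $t=1$ we apply Theorem \ref{old}. Let $t>1$.
Given an instance $\Phi$ of \textsc{3-Sat}, form $G=G(H(\Phi))$. Each node of
$H(\Phi)$ has degree at most $(3\lceil t\rceil+1)r$, so only finitely many
cores are needed, and they depend only on $r$ and $t$. Thus $G$ is an
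$r$-regular graph that can be constructed in polynomial time.

If $\Phi$ is satisfiable, then $G$ is not $t$-tough, by Proposition \ref{sat}
and Theorem \ref{transfer}(b). If $\Phi$ is unsatisfiable, then $G$ is
$t$-tough, by Proposition \ref{unsat} and Theorem \ref{transfer}(a). Since
\textsc{3-Sat} is NP-complete \cite{Ka}, the theorem follows.
\end{proof}

\section{Concluding remarks}

In $G(H(\Phi))$ every connector has neighbors in three different cores, so it
is the center of a claw. Unsatisfiable formulas therefore give, for every
$r\ge5$, arbitrarily large $r/2$-tough $r$-regular graphs with claws.

Our argument does not address $t<1$. The inequality $t>1$ is used in Lemma
\ref{ring} to absorb rounding, and in Lemma \ref{paid} to make it unprofitable
to leave a cell undamaged.

For $t\ge1$ one pair remains undecided. Proposition \ref{core} needs
$a+b-2=r$ and $a(1-1/b)>t$. When $r=4$, both $(a,b)=(4,2)$ and $(a,b)=(3,3)$
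give $a(1-1/b)=2$, so our cores are not strong enough for $t=2$. This pair lies
between the easy case $r=3$ of Theorem \ref{jk} and the hard cases $r\ge5$.

\begin{QUES}
Can $2$-tough $4$-regular graphs be recognized in polynomial time?
\end{QUES}

\end{document}
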